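# A short proof of Hölder regularity for the complex Monge–Ampère equation with $L^p$ density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Baracco, Khanh, Pinton and Zampieri on the Hölder continuity of solutions to the Dirichlet problem for the complex Monge–Ampère equation on domains of finite type. By Jensen's formula, a logarithmically weighted disc average of the solution has a large Laplacian wherever it is far from the solution. The comparison principle then shows that it is never far. No stability theorem and no earlier Hölder estimate is used. The proof also gives a larger exponent, which for strongly pseudoconvex domains in dimension $n\ge2$ is optimal up to an endpoint.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain and let $d(z)=\operatorname{dist}(z,\partial\Omega)$. We abbreviate plurisubharmonic to psh. We write $\mathrm{MA}(w)=(dd^cw)^n$, normalized to equal $\det(w_{j\bar k})\,dV$ for smooth $w$. Let $0\le f\in L^p(\Omega)$, where $p>1$ and $\frac1p+\frac1q=1$. We consider the problem

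$$
u\in \mathrm{PSH}(\Omega)\cap C(\overline\Omega),\qquad \mathrm{MA}(u)=f\,dV\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{1}
$$

The datum $\varphi$ lies in $C^\alpha(\partial\Omega)$, with $0<\alpha\le2$. We use this only in the following form. There is a constant $M$ such that for each $\zeta\in\partial\Omega$ some real affine function $\ell_\zeta$ satisfies

$$
|\nabla \ell_\zeta|\le M,\qquad |\varphi(z)-\ell_\zeta(z)|\le M|z-\zeta|^\alpha\quad(z\in\partial\Omega). \tag{2}
$$

One takes the constant $\varphi(\zeta)$ if $\alpha\le1$, and a first-order Taylor polynomial if $\alpha>1$.

Following [BKPZ], a $C^2$ pseudoconvex domain has *finite type $m\ge2$* if its Levi form is at least $c\,d_S^{\,m-2}$ with $c>0$. Here $d_S$ is the distance to a (closed, $C^2$) submanifold $S\subset\partial\Omega$ of CR dimension $0$. Such a domain has the following property:

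$$
\text{there is }\rho\in C(\overline\Omega)\text{ with }\ \rho-|z|^2\in\mathrm{PSH}(\Omega)\ \text{ and }\ -C_0\,d^{2/m}\le\rho\le0. \tag{$H_m$}
$$

This geometric fact is known, and [BKPZ] quotes it from earlier work; see [KZ] and [HK, Theorem 2.1]. For completeness, the appendix proves it by an explicit formula.

**Theorem.** *Let $m\ge2$, and let $\Omega$ be a bounded domain satisfying $(H_m)$, for instance a $C^2$ pseudoconvex domain of finite type $m$. Let $f$ and $\varphi$ be as above, and put $N=\max(m,n)$. Then (1) has a unique solution $u$, and $u\in C^\beta(\overline\Omega)$ whenever*

$$
0<\beta\le\frac\alpha m\qquad\text{and}\qquad \beta<\frac{2}{Nq}.
$$

The main theorem of [BKPZ] is the case $\beta=\min(\alpha/m,\gamma/m)$ with $0<\gamma<2/(nq+1)$. It is included in full, because $m(nq+1)>Nq$.

### Previous results

Guedj, Kołodziej and Zeriahi [GKZ] obtained all exponents below $2/(nq+1)$ on strongly pseudoconvex domains, for $\varphi\in C^{1,1}$ and $f$ bounded near the boundary. Their method has four parts:

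1. construct Hölder continuous barriers;
2. bound $\|\hat u_\delta-u\|_{L^1}$, where $\hat u_\delta$ is the mean of $u$ over balls of radius $\delta$, by the mass of $\Delta u$;
3. turn this into a uniform bound by an $L^1$–$L^\infty$ stability theorem;
4. pass from means to the modulus of continuity.

The proof in [BKPZ] follows this scheme. For part 1 it uses the Hölder theorem of [GKZ] on a larger ball, together with the Hölder theory of the homogeneous equation [L, HK]. For part 2 it proves a weighted estimate for the mass of $\Delta u$. Results for other classes of domains are in [C, BKP, HT].

The simplest version of the scheme that I know is due to Hu and Zhou [HZ1]. On strongly pseudoconvex domains, they replace the mass estimate by a Fubini argument and add a new barrier. This improves the exponent for Hölder boundary data. They still need the stability theorem, and their exponent stays below $2/(nq+1)$.

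On compact Kähler manifolds, Hu and Zhou [HZ2] recently reached all exponents below $2/(nq)$. They use the twisted Kähler–Ricci flow, a second-order estimate and the Dinew–Zhang stability theorem. They also report that McCleerey has announced the same estimate by a two-point maximum principle.

### What is new

Parts 2 and 3 are replaced by a single pointwise inequality, $\frac14\delta^2\Delta v\ge v-u$, for a suitable average $v$ of $u$ (Step 3 below). Part 1 no longer requires any earlier Hölder theorem: one comparison lemma gives both the boundary and the interior estimate.

The range of $\beta$ also appears to be new for the Dirichlet problem. For $m=2\le n$ it is $\beta\le\alpha/2$ and $\beta<2/(nq)$.

Several ingredients are borrowed. The barriers in Step 2 come from [BT1, L, HK]. Truncation of the density is used in [HZ2]. Green averages appear in [D+], in the study of interior $C^{2,\beta}$ estimates. Step 4 is a version of a standard argument; compare [GKZ, Lemma 4.2] and [HZ1, Lemma 2.1].

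## 2. Standard tools

**Bedford–Taylor theory** [BT1, BT2]. On continuous psh functions, $\mathrm{MA}$ is weakly continuous under uniform convergence. Expanding the $n$-th power, all of whose terms are positive, gives

$$
\mathrm{MA}(v+w)\ge \mathrm{MA}(v)+\mathrm{MA}(w),\qquad \mathrm{MA}(v+t|z|^2)\ge t^{n-1}\sum_j v_{j\bar j}\quad(t>0). \tag{3}
$$

The *comparison principle* says the following. If $D$ is bounded and open, $v,w\in\mathrm{PSH}(D)\cap C(\overline D)$ and $\mathrm{MA}(w)\ge\mathrm{MA}(v)$, then $w-v\le\max_{\partial D}(w-v)$ in $D$.

**Kołodziej's uniform estimate** [K]. Let $B$ be the unit ball, $s>1$ and $0\le F\in L^s(B)$. Then there is $\psi\in\mathrm{PSH}(B)\cap C(\overline B)$ with

$$
\mathrm{MA}(\psi)=F\,dV,\qquad -C(n,s)\,\|F\|_{L^s}^{1/n}\le\psi\le0. \tag{4}
$$

This estimate gives no modulus of continuity. The earlier proofs use it too, already to know that $u$ is bounded.

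After a translation and a dilation, we assume from now on that $\overline\Omega\subset B$ and $\operatorname{diam}\Omega\le1$. Densities are extended by zero to $B$.

**Existence and uniqueness.** Uniqueness follows from the comparison principle. Each $\zeta\in\partial\Omega$ has the continuous psh peak function $\rho-|z-\zeta|^2$, so $\Omega$ is B-regular. On such a domain, (1) is solvable for $0\le f\in C(\overline\Omega)$ [B].

In general, take $0\le f_j\in C(\overline\Omega)$ with $f_j\to f$ in $L^s$, for some finite $s\in(1,p]$. Let $u_j$ be the corresponding solutions, and take $\psi$ from (4) with $F=|f_j-f_k|$. Then (3) and comparison give $u_k+\psi\le u_j$. By symmetry, $\|u_j-u_k\|_\infty\le C\|f_j-f_k\|_{L^s}^{1/n}$. The uniform limit solves (1).

## 3. Proof of the Hölder estimate

Since the condition $\beta<2/(Nq)$ is strict, we may assume $p<\infty$. Note that $\beta<1$. Constants $C$ depend only on $n,m,p,\alpha,\beta,M,C_0$ and $\|f\|_{L^p}$. For a scale $0<\delta\le1$, put

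$$
A=\delta^{\beta-2/N}.
$$

Because $N\ge m$ and $N\ge n$,

$$
A\,\delta^{2/m}\le\delta^\beta,\qquad A^n\le\delta^{n\beta-2}. \tag{5}
$$

### Step 1. Comparison with a constant density

**Lemma.** *Let $D\subset\Omega$ be open, and let $w\in\mathrm{PSH}(D)\cap C(\overline D)$ satisfy $\mathrm{MA}(w)\ge A^n\,dV$. Then*

$$
w-u\le\max_{\partial D}(w-u)+C\delta^\beta\quad\text{in }D.
$$

*Proof.* Let $s=p(1-N\beta/2)$. Since $0<N\beta/2<1/q$, we have $1<s<p$. The function $F=\max(f-A^n,0)$ satisfies $F^s\le A^{-n(p-s)}f^p$. Hence

$$
\|F\|_{L^s}^{1/n}\le C A^{-(p-s)/s}=C\delta^\beta .
$$

Take $\psi$ from (4), so that $-C\delta^\beta\le\psi\le0$. By (3), $\mathrm{MA}(w+\psi)\ge(A^n+F)\,dV\ge\mathrm{MA}(u)$ in $D$. Apply the comparison principle to $w+\psi$ and $u$. ∎

### Step 2. The boundary estimate

Fix $\zeta\in\partial\Omega$ and put $P=(|z-\zeta|^2-\rho)^{\alpha/2}$. The function $-P$ is psh, being a convex increasing function of $\rho-|z-\zeta|^2$. By (2), $|\varphi-\ell_\zeta|\le MP$ on $\partial\Omega$.

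Apply the maximum principle to the psh function $u-\ell_\zeta-MP$. Apply the Lemma on $\Omega$ to $w=\ell_\zeta-MP+A\rho$, which is $A|z|^2$ plus a psh function. We obtain

$$
-MP+A\rho-C\delta^\beta\le u-\ell_\zeta\le MP\quad\text{on }\overline\Omega .
$$

Given $z\in\overline\Omega\setminus\{\zeta\}$, choose $\delta=|z-\zeta|$. Then $|\ell_\zeta(z)-u(\zeta)|\le M\delta$ and $P(z)\le C\delta^{\alpha/m}$. Also $A|\rho(z)|\le C\delta^\beta$ by (5). Thus $|u(z)-u(\zeta)|\le C|z-\zeta|^\beta$.

Passing through a boundary point nearest to $x$, we conclude that for every $0<\delta\le1$,

$$
|u(x)-u(y)|\le C\delta^\beta\qquad\text{if }x,y\in\overline\Omega,\quad d(x)\le\delta,\quad |x-y|\le\delta. \tag{6}
$$

### Step 3. The interior estimate

On $\mathbb C$, with area measure $d^2\lambda$, let

$$
g(\lambda)=\frac2\pi\log^+\frac1{|\lambda|}.
$$

This function is supported in the closed unit disc and lies in $W^{1,1}(\mathbb C)$, with $\int g=1$ and $\int|\nabla g|=4$. Jensen's formula states that, for smooth $U$,

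$$
\int U_{\lambda\bar\lambda}\,g\,d^2\lambda=\frac1{2\pi}\int_0^{2\pi}U(e^{it})\,dt-U(0).
$$

Let $\Omega_\delta=\{z\in\Omega:d(z)>\delta\}$, and fix $h\in\mathbb C^n$ with $|h|\le\delta$. For $z\in\overline{\Omega_\delta}$ define

$$
v(z)=\int u(z+\lambda h)\,g(\lambda)\,d^2\lambda,\qquad \tilde u(z)=\frac1{2\pi}\int_0^{2\pi}u(z+e^{it}h)\,dt .
$$

The function $v$ is continuous on $\overline{\Omega_\delta}$ and psh in $\Omega_\delta$. Circle means of $u$ increase with the radius, so $u\le v\le\tilde u$.

Apply Jensen's formula to $U(\lambda)=u(z+\lambda h)$, first with $u$ mollified, and pass to the limit. This gives $\sum v_{j\bar k}h_j\bar h_k=\tilde u-u$ as distributions on $\Omega_\delta$. Since $(v_{j\bar k})\ge0$ and $|h|\le\delta$, we get the key inequality

$$
\delta^2\sum_j v_{j\bar j}\ \ge\ \sum_{j,k}v_{j\bar k}h_j\bar h_k\ =\ \tilde u-u\ \ge\ v-u. \tag{7}
$$

Now let

$$
D=\{z\in\Omega_\delta: v(z)-u(z)>\delta^\beta\},\qquad w=v+\delta^\beta|z|^2 .
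$$

On the open set $D$, inequalities (3), (7) and (5) give

$$
\mathrm{MA}(w)\ge\delta^{(n-1)\beta}\,\delta^{\beta-2}\,dV\ge A^n\,dV .
$$

At a point of $\partial D$, either $v-u=\delta^\beta$ or $d=\delta$. In the second case $v-u\le C\delta^\beta$ by (6). So $w-u\le C\delta^\beta$ on $\partial D$, and the Lemma gives $v-u\le w-u\le C\delta^\beta$ in $D$. Outside $D$ we have $v-u\le\delta^\beta$ by definition. Therefore, with $C$ independent of $h$ and $\delta$,

$$
0\le v-u\le C\delta^\beta\quad\text{in }\Omega_\delta. \tag{8}
$$

### Step 4. The modulus of continuity

Let $\omega(t)=\sup\{|u(x)-u(y)|:x,y\in\overline\Omega,\ |x-y|\le t\}$. We claim that

$$
\omega(\theta\delta)\le C\delta^\beta+4\theta\,\omega(2\delta)\qquad\text{for all }\theta,\delta\in(0,1]. \tag{9}
$$

Let $|x-y|\le\theta\delta$. If $x$ or $y$ lies outside $\Omega_\delta$, use (6). Otherwise, form $v$ with $h=(y-x)/\theta$. Then

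$$
v(y)-v(x)=\int\big[u(x+\lambda h)-u(x)\big]\,\big[g(\lambda-\theta)-g(\lambda)\big]\,d^2\lambda .
$$

The integral is over the union of the unit discs centered at $0$ and $\theta$. There $x+\lambda h\in\Omega$ and $|\lambda h|\le2\delta$, so the first bracket is at most $\omega(2\delta)$ in absolute value. The second bracket has $L^1$ norm at most $\theta\int|\nabla g|=4\theta$. Together with (8) at $x$ and at $y$, this proves (9).

Since $\beta<1$, we can define $\varepsilon\in(0,\frac1{16})$ by $\varepsilon^{1-\beta}=\frac1{16}$. Put $a_k=\varepsilon^{-k\beta}\omega(\varepsilon^k)$. With $\theta=2\varepsilon$ and $\delta=\varepsilon^k/2$, inequality (9) gives

$$
a_{k+1}\le C\varepsilon^{-\beta}+\tfrac12a_k .
$$

Also $a_0\le C$ by (6). Hence the sequence $(a_k)$ is bounded. As $\omega$ is nondecreasing, $\omega(t)\le Ct^\beta$ for $0<t\le1$. The Theorem is proved. ∎

## 4. Sharpness

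Let $n\ge2$ and write $z=(z_1,z')$. The domain $\{|z_1|^2+|z'|^m<1\}$ has finite type $m$, with $S=\{|z_1|=1,\ z'=0\}$. On it, $u=-(1-|z_1|^2)^{\alpha/m}$ solves (1) with $f=0$ and $\varphi=-|z'|^\alpha$, and this $\varphi$ satisfies (2). So the bound $\alpha/m$ cannot be increased.

On the ball, an example of Pliś [P], in the form given in [GKZ, Example 4.5], excludes exponents above $2/(nq)$. Thus for $m=2$ the range in the Theorem is optimal, except possibly for the endpoint $2/(nq)$. I do not claim that the bound $2/(mq)$ is optimal when $m>n$.

## Appendix. Finite type implies $(H_m)$

A reader who quotes this known fact, as [BKPZ] does, can skip the appendix.

If $\Omega$ is strongly pseudoconvex, take a large multiple of a strictly psh defining function. So assume $m>2$ and $S\neq\emptyset$. Put $a=2/m$ and $b=\min(1,m-2)$, and note that $a<1<a+b$. For a unit vector $X\in\mathbb C^n$, write $Lw=\sum w_{j\bar k}X_j\bar X_k$ and $Xw=\sum w_jX_j$. The positive constants $c,C$ below do not depend on $X$ or on the parameter $K$.

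Splitting $X$ into its complex tangential and normal parts, the hypothesis gives $-Ld\ge c\,d_S^{\,m-2}-C|Xd|$ on $\partial\Omega$. Let $z\in\Omega$ be near the boundary, with nearest boundary point $\zeta$. Then $\nabla d(z)=\nabla d(\zeta)$ and $\nabla^2d(z)=\nabla^2d(\zeta)+O(d(z))$ by [GT, Lemmas 14.16 and 14.17]. Also $d_S(z)\le d_S(\zeta)+d(z)$. Hence, near the boundary,

$$
-Ld\ge c\,d_S^{\,m-2}-C|Xd|-Cd^{\,b}. \tag{10}
$$

Choose $\sigma\in C^2(\mathbb C^n)$ equal to $d_S^2$ near $S$ and positive off $S$. On $S$, its real Hessian is twice the projection onto the normal space of $S$. Since no complex line is tangent to $S$, there are $c_0,\eta>0$ with $L\sigma\ge c_0$ on $\{d_S<\eta\}$. In $\Omega$, the function $\tau=\sigma^{m/2}$ satisfies $\tau+|X\tau|+|L\tau|\le C d_S^{\,m-2}$.

For large $K$, set

$$
Q=\tau+Kd,\qquad \rho_0=\sigma-Q^a .
$$

Since $\tau^a=\sigma$, we have $-(Kd)^a\le\rho_0<0$ in $\Omega$. Near the boundary,

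$$
L\rho_0=L\sigma+aQ^{a-1}\Big[-LQ+(1-a)\frac{|XQ|^2}{Q}\Big].
$$

By (10) and the inequality $K|Xd|\le|XQ|+|X\tau|$,

$$
-LQ\ge(cK-C)\,d_S^{\,m-2}-C|XQ|-CKd^{\,b}.
$$

Moreover, $C|XQ|\le(1-a)|XQ|^2/Q+C'Q$ and $Q\le Cd_S^{\,m-2}+Kd^{\,b}$. Using also $Q^{a-1}\le(Kd)^{a-1}$, we obtain

$$
L\rho_0\ge L\sigma+a(cK-C)\,Q^{a-1}d_S^{\,m-2}-CK^a d^{\,a+b-1}.
$$

Where $Kd\le1$, the factor $Q^{a-1}$ is bounded below independently of $K$. So we can fix $K$ large enough that the first two terms add up to at least $c_0$ there. Indeed, the first term suffices on $\{d_S<\eta\}$, and the second dominates on $\{d_S\ge\eta\}$. The last term tends to $0$ with $d$. Thus $L\rho_0\ge c_0/2$ on some collar $\{0<d\le d_0\}$.

Finally, choose $\Lambda\ge2/c_0$ so large that $\Lambda\rho_0<-1$ on $\{d=d_0\}$. Define

$$
\rho=\max(\Lambda\rho_0,\ |z|^2-1)\ \text{ where } d\le d_0,\qquad \rho=|z|^2-1\ \text{ where } d>d_0 .
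$$

The two formulas agree near $\{d=d_0\}$. Hence $\rho\in C(\overline\Omega)$, the function $\rho-|z|^2$ is psh, and $-C_0d^{2/m}\le\rho\le0$ for some $C_0$. This is $(H_m)$. ∎
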